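# Quillen equivalences between stable module categories of finite chain rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugger and Shipley proved that the stable module categories of $\mathbb Z/p^2$ and $\mathbb F_p[z]/z^2$ are not Quillen equivalent. We settle the corresponding question for every finite chain ring and its associated graded ring. In an infinite family of mixed characteristic cases, the two model categories turn out to be equivalent. Whenever they are not, one fixed finite poset detects the difference. We also show that the stable module category determines the ring in lengths at most $p$, and that this bound is sharp. As applications, we solve Dugger and Shipley's problem on diagram categories and compute all $K$-groups of the exceptional rings.

## 1. Introduction

A *chain ring* here means a finite commutative local principal ideal ring $R$ that is not a field. Write $(\pi)$ for its maximal ideal, $k$ for its residue field, $p=\operatorname{char}k$, and $n\ge2$ for its length. Define $1\le e\le n$ by $pR=\pi^eR$. Thus $e=n$ exactly when $R\cong k[z]/z^n$.

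Let $\operatorname{Stmod}(R)$ be the model category of $R$-modules whose cofibrations are the injections, whose fibrations are the surjections, and whose weak equivalences are the stable equivalences [Ho, §2.2]. Quillen equivalences may be zigzags and are not assumed to preserve any linear structure. For a small category $I$, put
$$\mathcal H_R(I)=\operatorname{Ho}(\operatorname{Stmod}(R)^I).$$

### Previous results

Schlichting [S] showed that $\mathbb Z/p^2$ and $\mathbb F_p[z]/z^2$ have equivalent triangulated stable categories, whose models have different $K$-theory for $p>3$. Dugger and Shipley [DS, Theorem 4.5] proved that the models are not Quillen equivalent for any $p$. They posed the problem of finding a category $I$ for which $\mathcal H_{\mathbb Z/p^2}(I)$ is not killed by $p$.

Muro and Raptis [MR] showed that $K$-theory distinguishes the two models at every prime, but that the homotopy categories of diagrams of finite modules over finite linear orders agree. They also noted that, by a theorem of Renaudin, the derivators are inequivalent. This does not produce a single $I$ for which the homotopy categories differ.

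For general $R$, the homotopy category determines $n$ and the stable endomorphism ring $R/\pi^{\lfloor n/2\rfloor}$. For categories linear over a field, there are related uniqueness and reconstruction theorems of Muro [Mu] and Hua–Keller [HK]. Bayındır and Land [BL] recently constructed many dgas with polynomial homology that are formal as ring spectra but not as dgas. I know of no earlier Quillen equivalence between the stable module categories of non-isomorphic chain rings.

### New results

Let $Q$ be the face poset of a circle with two vertices and two edges. Put $P=Q^8$, the face poset of a cell structure on the $8$-torus.

**Theorem A.** For a chain ring $R$, the following are equivalent.

1. $\operatorname{Stmod}(R)$ is Quillen equivalent to $\operatorname{Stmod}(k[z]/z^n)$.
2. $\operatorname{Stmod}(R)$ is Quillen equivalent to the category of modules over some dg $\mathbb F_p$-algebra.
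3. $\mathcal H_R(P)$ and $\mathcal H_{k[z]/z^n}(P)$ are equivalent as categories.
4. Every morphism group of $\mathcal H_R(P)$ is killed by $p$.
5. Either $e=n$, or $e=n-1$ and $p\mid e$.

The Dugger–Shipley theorem is the implication (1)⇒(5) for $R=\mathbb Z/p^2$. In the other direction, Theorem A gives Quillen equivalences
$$\operatorname{Stmod}\bigl(\mathbb Z[z]/(z^e-p,\ z^{e+1})\bigr)\simeq\operatorname{Stmod}\bigl(\mathbb F_p[z]/z^{e+1}\bigr)\qquad(p\mid e),$$
although the two rings have characteristics $p^2$ and $p$. The smallest pair is $\mathbb Z[\sqrt2]/(2\sqrt2)$ and $\mathbb F_2[z]/z^3$.

**Theorem B.** Let $R,R'$ be chain rings with Quillen equivalent stable module categories, and let $n,e,p$ be the invariants of $R$. Then $R/\operatorname{soc}R\cong R'/\operatorname{soc}R'$. Moreover, $R\cong R'$ in each of the following cases:

- (a) $p\mid n$;
- (b) $e\le n-2$ and $p\nmid e$;
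- (c) $e=n-1$, and either $e=1$ or $p\nmid e(e-1)$;
- (d) $e=n$ and $p\nmid n-1$.

In particular, $R\cong R'$ whenever $n\le p$, and whenever $R=\mathbb Z/p^n$. By Theorem A, the conclusion can fail for $n=p+1$.

Let $P_2\subset P$ be the face poset of the $2$-skeleton of the torus.

**Theorem C.** For every prime $p$, there is a $P_2$-diagram of finite $\mathbb Z/p^2$-modules whose identity has order $p^2$ in $\mathcal H_{\mathbb Z/p^2}(P_2)$.

This solves the problem of Dugger and Shipley. The poset $P_2$ has $\mathbb F_p$-cohomological dimension two, which is the least possible by [DS, Corollary 6.10]. Theorem C contradicts [DS, Propositions 1.3 and 5.3]; Section 6 identifies the error there.

**Corollary D.** If $e=n-1$ and $p\mid e$, then for all $i\ge1$,
$$K_{2i}(R)=0,\qquad K_{2i-1}(R)\cong\mathbb Z/(|k|^i-1)\ \oplus\ \mathbb W_{ni}(k)/V_n\mathbb W_i(k),$$
where $\mathbb W_j$ denotes big Witt vectors of length $j$.

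Antieau, Krause and Nikolaus [AKN] give an algorithm for individual $K$-groups of chain rings. They note that a complete computation was known only for truncated polynomial algebras.

I do not classify all pairs $R,R'$. Outside the cases covered by Theorems A and B, the ring is recovered only modulo its socle.

## 2. Preliminaries

### Rings

Put $W=W(k)$. Every chain ring has the form $O/\pi^n$, where $O$ is a complete discrete valuation ring of characteristic zero and $\pi^e=cp$ for a unit $c\in O$ [CL].

Suppose that $e=n-1$, or that $e<n$ and $p\nmid e$. Then
$$R\cong R_c:=W[z]/(z^e-cp,\ z^n)\quad\text{for some }c\in W^\times.\tag{2.1}$$
Indeed, write $\pi^e=c(1+b)p$ in $R$, with $c\in W^\times$ and $b\in\pi R$. In the first case $bp=0$. In the second, $1+b$ has an $e$-th root, which can be absorbed into $\pi$. The same argument shows that the isomorphism class of $R_c$ depends only on the $\operatorname{Aut}(k)$-orbit of the class of $c$ in $k^\times/(k^\times)^e$.

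### Homotopy theory

Let $\mathcal S(R)$ be the underlying stable $\infty$-category of $\operatorname{Stmod}(R)$. We use the following standard facts.

- Combinatorial model categories are Quillen equivalent if and only if their underlying $\infty$-categories are equivalent [HTT, §A.3.7]. Also, $\mathcal H_R(I)\simeq h\operatorname{Fun}(I,\mathcal S(R))$ [HA, 1.3.4.25].
- One has $\mathcal S(R)\simeq\operatorname{Ind}(D_{sg}(R))$, where $D_{sg}(R)=D^b(\operatorname{mod}R)/\operatorname{Perf}(R)$. This is the Buchweitz–Rickard equivalence [Ri], since an exact functor of stable $\infty$-categories is an equivalence when it is one on homotopy categories.
- The module $k$ is a compact generator of $\mathcal S(R)$. The indecomposable objects are the $R/\pi^j$ with $1\le j<n$. In particular, $\mathcal S(R)$ determines $n$.

The category $\mathcal H_R(I)$ is $R$-linear, through scalar multiplication on diagrams. Any equivalence of additive categories is additive. These facts give (1)⇒(2)⇒(4) and (1)⇒(3)⇒(4) in Theorem A. We prove (4)⇒(5) in Section 3 and (5)⇒(1) in Section 4.

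### Test functors

**Lemma 1.** Let $\Gamma$ be a polynomial ring over $R$ in finitely many variables, or the incidence algebra over $R$ of a finite poset. Let $T$ be a projective right $\Gamma$-module with an endomorphism $D$ such that $\ker D=\operatorname{im}D$. Then the homology functor
$$X\longmapsto H(T\otimes_\Gamma X,\ D\otimes1)$$
inverts every map of $\Gamma$-modules that is a stable equivalence over $R$.

*Proof.* The functor sends short exact sequences to long exact sequences and vanishes on projectives. It therefore vanishes on modules of finite projective dimension. These include all $R$-projective modules, by the Koszul resolution in the first case and the normalized bar resolution in the second.

Given a stable equivalence $X\to X'$, choose a surjection $F\to X'$ with $F$ free over $\Gamma$. Then $X\oplus F\to X'$ is a surjective stable equivalence, so its kernel is $R$-projective [Ho, §2.2]. The functor vanishes on this kernel and on $F$. ∎

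We obtain such $T$ from matrix factorizations [E]. Let $S$ be a polynomial ring over $O$, and suppose that $\pi^n=\sum_i\varphi_i\psi_i$ in $S$. On the exterior algebra $\Lambda$ over $S$ with generators $\theta_i$, put
$$D=\sum_i(\varphi_i\partial_i+\psi_i\theta_i),$$
where $\partial_i$ is the contraction dual to $\theta_i$. Then $D^2=\pi^n$, so $D$ is injective. If $Dv=\pi^nv'$, it follows that $v=Dv'$. Hence Lemma 1 applies to $T=\Lambda/\pi^n$. We call $T$ the *Koszul complex of the pairs* $(\varphi_i,\psi_i)$.

## 3. Diagrams on which $p$ acts nontrivially

**Lemma 2.** Let $J\subset S=O[z_1,\dots,z_s]$ be an ideal containing a power of each variable, and suppose that $\pi^n\in J^2$. Then there is a $Q^s$-diagram of finite $R$-modules on which every $b\in O\setminus J$ acts nontrivially in $\mathcal H_R(Q^s)$.

*Proof.* Regard representations of $\mathbb Z^s$ over $R$ as $S$-modules, with the $i$-th generator acting as $1+z_i$. The finite module $N=S/J$ is such a representation, because the $z_i$ act nilpotently.

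Write $\pi^n=\sum\varphi_i\psi_i$ with $\varphi_i,\psi_i\in J$, and let $T$ be the Koszul complex. By Lemma 1, $H(T\otimes_S-)$ is an $R$-linear functor on $\mathcal H_R(B\mathbb Z^s)$. The differential on $T\otimes_SN$ is zero, so this functor sends $N$ to a sum of copies of $N$. Thus $b\cdot\mathrm{id}_N\ne0$.

The nerve of $Q^s$ is a torus, so $B\mathbb Z^s$ is the $\infty$-categorical localization of $Q^s$ at all morphisms. Restriction $\mathcal H_R(B\mathbb Z^s)\to\mathcal H_R(Q^s)$ is therefore fully faithful. ∎

In $O[x,y]$, put
$$f=xy,\qquad t=\pi-f,\qquad g_j=\frac{\pi^j-f^j}{\pi-f}\equiv j\pi^{j-1}\pmod t.$$

### The first ideal

Put $m=n$ if $p\mid n$, and $m=n-1$ otherwise. Let
$$J=(t,\ x^m,\ y^m).\tag{3.1}$$
Give $x$ and $y$ degrees $1$ and $-1$. The degree zero part of $O[x,y]/J$ is $O[f]/(t,f^m)=O/\pi^m$, so $J\cap O=\pi^mO$. Since $n\pi^{n-1}\in\pi^mO$, we have $g_n\in J$. Hence
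$$\pi^n=t\cdot g_n+x^n\cdot y^n\in J^2.\tag{3.2}$$
If $e\le n-2$, then $p\notin J$. By Lemma 2, condition (4) fails in this case.

### The second ideal

Now assume that $e<n$ and $p\nmid e$. For any element $\rho$ of a commutative $O[x,y]$-algebra, put $h_\rho=g_n-\frac ne g_e\rho$. Expanding $t\,h_\rho$ and using $\pi^e=cp$ gives
$$\pi^n=t\,h_\rho+f^n-\frac ne f^e\rho+\frac{nc}{e}\,p\rho,
\qquad h_\rho\equiv n(\pi^{n-1}-\pi^{e-1}\rho)\pmod t.\tag{3.3}$$

We choose $\rho$ using the polynomial behind Koblitz's example of a non-liftable algebra [BO, §3]. Set
$$q=a_1+a_2+a_3,\qquad r=\frac{q^p-a_1^p-a_2^p-a_3^p}{p}\in\mathbb Z[a_1,a_2,a_3].$$
For $F\in O[a_1,a_2,a_3]$, let $\lambda(F)\in O/p$ be the coefficient of $a_1^{p-1}a_2$ in $F(a_1,a_2,-a_1-a_2)$. For every prime $p$, the binomial theorem gives
$$\lambda(qF)=\lambda(a_i^pF)=0,\qquad\lambda(rF)=F(0,0,0)\bmod p.\tag{3.4}$$

Take $S=O[x,y,x_1,y_1,x_2,y_2,x_3,y_3]$ and put $a_i=x_iy_i$. Let $J$ be generated by
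$$t,\quad q,\quad\pi^{n-1}-\pi^{e-1}r,\quad x^n,\ y^n,\quad x_i^p,\ y_i^p,\quad x^ex_i,\ y^ey_i\qquad(i=1,2,3).$$

With $\rho=r$, all four terms on the right of the identity (3.3) lie in $J^2$. Indeed, $t,h_r\in J$ and $f^n=x^ny^n$. The element $f^er$ lies in the ideal generated by the products $(x^ex_i)(y^ey_i)$. Finally, $pr=q\cdot q^{p-1}-\sum x_i^py_i^p$. Thus $\pi^n\in J^2$.

We claim that $\pi^{n-1}\notin J$. Grade $S$ by $\mathbb Z^4$, giving the four $x$-variables the standard basis vectors as degrees, and the corresponding $y$-variables their negatives. The degree zero part of $S$ is $S_0=O[f,a_1,a_2,a_3]$, and
$$J\cap S_0=(t,\ q,\ \pi^{n-1}-\pi^{e-1}r,\ f^n,\ a_i^p,\ f^ea_i).$$
Define an $O$-linear map $S_0\to R$ by first substituting $f=\pi$ and then applying
$$F\longmapsto F(0,0,0)+\pi^{n-e}\lambda(F).$$
This is well defined because $p\pi^{n-e}=0$ in $R$. It kills all multiples of $t$, $f^n$ and $f^ea_i$. By (3.4), it also kills all multiples of $q$ and $a_i^p$. On $(\pi^{n-1}-\pi^{e-1}r)F$, its value is
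$$\pi^{n-1}F(0)+\pi^{2n-1-e}\lambda(F)-\pi^{n-1}F(0)=0.$$
It does not kill $\pi^{n-1}$, which proves the claim.

By Lemma 2, $R$ acts faithfully on an object of $\mathcal H_R(P)$ whenever $e<n$ and $p\nmid e$. Together with the first ideal, this proves (4)⇒(5).

## 4. The exceptional equivalences

The implication (5)⇒(1) is trivial if $e=n$. Assume that $e=n-1$ and $p\mid e$. Then $n\ge3$.

**Lemma 3.** The natural endomorphism $p$ of the identity functor of $\mathcal S(R)$ is nullhomotopic.

This is a coherent form of the familiar fact that derivatives of a potential act trivially on its matrix factorizations.

*Proof.* By (2.1), we may take $O=W[z]/(z^e-cp)$, with $\pi$ the class of $z$ and $c\in W^\times$. In $R$ we have $e\pi^{e-1}=0$, since $p\mid e$, $e\ge2$ and $p\pi=0$. Therefore $d/dz$ induces a derivation $O\to R$. It sends $\pi^n$ to $n\pi^e=ncp$, and $nc$ is a unit. After rescaling, we obtain a derivation $\delta:O\to R$ with $\delta(\pi^n)=p$.

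Let $O$ act on the right of $R[\eta]/\eta^2$ through the ring map $b\mapsto b+\delta(b)\eta$. We obtain an exact sequence of $(R,O)$-bimodules
$$0\to R\xrightarrow{\ \eta\ }R[\eta]/\eta^2\to R\to0.\tag{4.1}$$
Put $B=R\otimes_O^LR$. This is an $(R,R)$-bimodule spectrum with $H_0B\cong H_1B\cong R$ and no other homology. Applying $-\otimes_O^LR$ to (4.1) gives a bimodule map $B\to\Sigma B$. The induced map $H_1B\to H_0B$ is the snake lemma map for right multiplication by $\pi^n$ on (4.1). It is therefore $\pm\delta(\pi^n)=\pm p$.

Composing with the two truncation maps gives
$$\Sigma R\to B\to\Sigma B\to\Sigma R.$$
A map of discrete bimodules is determined up to homotopy by its effect on $H_0$. Hence $p:R\to R$ factors through $\Sigma^{-1}B$ as a map of bimodule spectra.

It follows that the natural transformation $p$ on $D^b(\operatorname{mod}R)$ factors through the functor $M\mapsto\Sigma^{-1}R\otimes_O^LM$. This functor takes values in $\operatorname{Perf}(R)$, because $M$ is perfect over $O$. Thus $p$ is null on the quotient functor $D^b(\operatorname{mod}R)\to D_{sg}(R)$.

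Precomposition with a Verdier quotient is fully faithful on $\infty$-categories of exact functors. So $p$ is null on the identity of $D_{sg}(R)$, and hence on the identity of its Ind-completion. ∎

**Lemma 4.** The endomorphism ring spectrum of $k\in\mathcal S(R)$ underlies a dg $k$-algebra $A$ with
$$H^*A=k[v^{\pm1},\xi]/(\xi^2),\qquad|v|=2,\quad|\xi|=1.$$

The use of the Hopkins–Mahowald theorem in the following proof is an idea taken from [BL].

*Proof.* The graded endomorphism ring of $k$ is the Tate Ext algebra of $R$, which has the displayed form because $n\ge3$.

Write $\mathcal S=\mathcal S(R)$. The endomorphism spectrum $Z$ of the unit of the monoidal $\infty$-category $\operatorname{Fun}^L(\mathcal S,\mathcal S)$ is an $\mathbb E_2$-ring. By Lemma 3, $p$ is null in $Z$. The Hopkins–Mahowald theorem says that the free $\mathbb E_2$-ring with a nullhomotopy of $p$ is $H\mathbb F_p$; see [MNN, §4] and [ACB, Theorem 5.1]. We therefore obtain an $\mathbb E_2$-map $H\mathbb F_p\to Z$.

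By the adjunction between forming module categories and taking endomorphisms of the unit [HA, §4.8.5], this gives a colimit-preserving monoidal functor
$$D(\mathbb F_p)\to\operatorname{Fun}^L(\mathcal S,\mathcal S).$$
Thus $\mathcal S$ is a $D(\mathbb F_p)$-module. The endomorphism ring spectrum of $k$ consequently lifts to an algebra in $D(\mathbb F_p)$, which is represented by a dg $\mathbb F_p$-algebra $A_0$ [HA, §§4.7.1, 7.1.4].

We now use derived localization [BCL, §5]: for a dga $E$ over a field and a central homogeneous class $w\in H^*E$, there is a universal dga $E[w^{-1}]$ under $E$ in which $w$ is invertible, and its cohomology is $(H^*E)[w^{-1}]$.

The ring $H^0(k\otimes_{\mathbb F_p}A_0)=k\otimes_{\mathbb F_p}k$ is a product of copies of $k$. Invert the idempotent corresponding to the multiplication map $k\otimes k\to k$. This gives a dg $k$-algebra $A$ for which $A_0\to A$ is a quasi-isomorphism. ∎

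*Proof of (5)⇒(1).* Since $k$ is a compact generator, $\mathcal S(R)\simeq D(A)$ [HA, 7.1.2.1]. It remains to identify $A$. For $l\ge2$, consider the cobar construction
$$E_l=k\langle\xi_1,\dots,\xi_{l-1}\rangle,\qquad|\xi_j|=1,\qquad d\xi_j=\sum_{0<i<j}\xi_i\xi_{j-i}.$$
It is a model for the derived endomorphism algebra of $k$ over $k[z]/z^l$. Hence $\operatorname{Perf}(E_l)\simeq D^b(\operatorname{mod}k[z]/z^l)$. For $l\ge3$, we have $H^*E_l=k[w,\xi_1]/(\xi_1^2)$, with $|w|=2$.

A dga map $E_l\to A$ extends to $E_{l+1}$ exactly when it sends the cocycle $\sum_{0<i<l}\xi_i\xi_{l-i}$ to a coboundary. Start with a map $E_2\to A$ sending $\xi_1$ to a representative of $\xi$, and extend for as long as possible. Since $\xi^2=0$, we reach $E_3$.

We claim that we cannot reach $E_{n+1}$. Otherwise, base change gives an exact functor
$$\Phi:D^b(\operatorname{mod}k[z]/z^{n+1})\to\mathcal S(R)$$
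that sends $k$ to $k$ and is injective on $\operatorname{Ext}^1(k,k)$. Put $X_j=\Phi(k[z]/z^j)$. For $1\le j\le n$, there are triangles
$$X_j\to X_{j+1}\to k\xrightarrow{\gamma_j}\Sigma X_j.$$
Pushing out the extension $k[z]/z^j\to k[z]/z^{j+1}\to k$ along $k[z]/z^j\to k$ gives a nonsplit extension of $k$ by $k$. Hence every $\gamma_j$ is nonzero.

For $j<n$, the space $\operatorname{Ext}^1_R(k,R/\pi^j)$ is one-dimensional over $k$, and every nonsplit extension has middle term $R/\pi^{j+1}$. By induction, $X_j\simeq R/\pi^j$ for $j\le n$. Thus $X_n\simeq0$, contradicting $\gamma_n\ne0$.

The process therefore stops at some $3\le l\le n$, with a map $E_l\to A$ that is nonzero on both $H^1$ and $H^2$. It sends $w$ to a unit and induces a quasi-isomorphism $E_l[w^{-1}]\to A$.

The same reasoning applies to the natural map from $E_l$ to the endomorphism dga of $k$ in $D_{sg}(k[z]/z^l)$. Consequently,
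$$\mathcal S(R)\simeq D(E_l[w^{-1}])\simeq\mathcal S(k[z]/z^l).$$
Counting indecomposables gives $l=n$. This completes the proof of Theorem A. ∎

*Proof of Corollary D.* For any chain ring, localization and dévissage give a fibre sequence
$$K(R)\to K(k)\to K(D_{sg}(R)).$$
By Quillen's computation, $K_{2i}(k)=0$ and $K_{2i-1}(k)=\mathbb Z/(|k|^i-1)$ for $i\ge1$. Hence
$$K_j(R)_{(p)}\cong K_{j+1}(D_{sg}(R))_{(p)}\qquad(j\ge1).$$
The right side depends only on the compact objects of $\mathcal S(R)$. Also, $K_j(R)$ is finite, with prime-to-$p$ part $K_j(k)$ [AKN, §2.1]. Theorem A now gives $K_j(R)\cong K_j(k[z]/z^n)$.

By Hesselholt and Madsen [HM], the relative groups $K_j(k[z]/z^n,(z))$ vanish for even $j$ and equal $\mathbb W_{ni}(k)/V_n\mathbb W_i(k)$ for $j=2i-1$. ∎

## 5. Recovering the ring

Suppose that $\mathcal S(R)\simeq\mathcal S(R')$. The two rings then have the same length $n$. We use the following observation twice.

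**Observation.** Let $C$ be a commutative ring and $G:\mathcal H_R(I)\to\operatorname{Mod}C$ an additive functor. If $G(N)\cong C/\mathfrak a$ for some object $N$, then there is a ring map
$$R'\to\operatorname{End}_{\mathcal H_R(I)}(N)\to\operatorname{End}_C(G(N))=C/\mathfrak a.$$
The first arrow comes from the equivalence $\mathcal H_R(I)\simeq\mathcal H_{R'}(I)$.

Graded modules over a polynomial ring are diagrams on a small category whose objects are the degrees and whose morphisms are the monomials. Graded modules with a compatible semilinear involution are likewise diagrams on a small category.

### The ring modulo its socle

Consider $\mathbb Z$-graded $R[x,y]$-modules, and let $N=O[x,y]/J$ with $J$ as in (3.1). Let $T$ be the Koszul complex of the two pairs in (3.2). Give its generators $\theta_0,\theta_1$ degrees $0,n$, so that $D$ has degree zero.

Let $G(X)$ be the part of $H(T\otimes X)$ of degree zero and even exterior parity. The differential on $T\otimes N$ vanishes, so
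$$G(N)=N_0\oplus\theta_0\theta_1N_{-n}=R/\pi^m.$$
The observation gives a ring map $R'\to R/\pi^m$. In particular, $R'$ has the same $p$, and hence the same $m$. By symmetry, there are ring maps in both directions between $\bar R=R/\pi^m$ and $\bar R'=R'/\pi'^m$. Their finite residue fields are therefore isomorphic.

If $p=0$ in either ring, then $p=0$ in both, and both are $k[z]/z^m$. Otherwise, let $a\ge1$ be the valuation of the image of $\pi'$ in $\bar R$. Comparing valuations of $p$ gives $e=ae'$. By symmetry $e\mid e'$, so $a=1$. The map $\bar R'\to\bar R$ is then surjective, and hence bijective.

Thus $R/\pi^m\cong R'/\pi'^m$. This proves the first assertion of Theorem B, and case (a).

In case (b), $p$ is nonzero in $R/\operatorname{soc}R$. This quotient therefore determines $e$ and the $\operatorname{Aut}(k)$-orbit of the class of $\pi^e/p$ in $k^\times/(k^\times)^e$. By (2.1), these determine $R$.

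Case (d) follows by applying Theorem A to $R'$.

### Case (c)

Here $R/\operatorname{soc}R$ has characteristic $p$, so $e'\in\{n-1,n\}$. Theorem A excludes $e'=n$. If $e=1$, both rings are $W/p^2$. We may thus assume that $R=R_c$ and $R'=R_{c'}$, with $e=n-1\ge2$ and $p\nmid e(e-1)$. In particular, $p$ is odd.

**Step 1: a graded module.** We use two copies of the second construction of Section 3. Let $S$ be the polynomial ring over $O$ on
$$x,\ y,\ x_{ij},\ y_{ij},\ u_j\qquad(i=1,2,3;\ j=1,2).$$
Put $a_{ij}=x_{ij}y_{ij}$, and define $q_j,r_j$ from $a_{1j},a_{2j},a_{3j}$ as before. Set $\rho=u_1r_1+u_2r_2$. Let $\tau$ be the involution exchanging $j=1$ and $j=2$.

Give $S$ two gradings:

- The first takes values in $\mathbb Z^7$. The seven $x$-variables have the standard basis vectors as degrees, the corresponding $y$-variables have their negatives, and the $u_j$ have degree zero.
- The second takes values in $\mathbb Z^2$, with basis $\mathbf e_1,\mathbf e_2$. Here $\deg x_{ij}=\mathbf e_j$ and $\deg u_j=-p\mathbf e_j$. All other variables have degree zero.

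A subscript $0$ will mean degree zero for both gradings. Let $N=S/J$, where $J$ is generated by
$$t,\quad q_j,\quad\pi^{e-1}(\pi-\rho),\quad x^n,\ y^n,\quad x_{ij}^p,\ y_{ij}^p,\quad x^ex_{ij},\ y^ey_{ij}.$$

**Step 2: a ring map $R'\to N_0^\tau$.** Put $\gamma=nc/e$. Identity (3.3) writes $\pi^n$ as the sum of the products of the following pairs:

- $(t,h_\rho)$, with Koszul generator $\theta_0$;
- $(q_j,\gamma u_jq_j^{p-1})$, with generator $\theta_j$, for $j=1,2$;
- further pairs $(\varphi_\mu,\psi_\mu)$, with generators $\theta_\mu$. Here $\varphi_\mu$ is one of $x^n$, $x_{ij}^p$, $x^ex_{ij}$, and $\psi_\mu$ is a multiple of the corresponding $y$-monomial.

All entries lie in $J$. Choose the entries of each pair homogeneous of opposite degrees, and make the same choices for $j=1,2$. Give each Koszul generator the degree of the first entry of its pair. Then $D$ has degree zero and commutes with $\tau$.

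The operators
$$\kappa_j=\partial_j-\gamma u_jq_j^{p-2}\theta_j\qquad(j=1,2)$$
anticommute with $D$, so they act naturally on $H(T\otimes_SX)$.

For a graded $S/\pi^n$-module $X$ with compatible involution, let $G(X)$ consist of the classes in $H(T\otimes_SX)$ that have degree zero and even parity, are fixed by $\tau$, and are killed by $\kappa_1$ and $\kappa_2$. By Lemma 1, $G$ defines an additive functor from the homotopy category of these diagrams to $S_0^\tau$-modules.

On $T\otimes_SN$, the differential vanishes, and $\kappa_j=\partial_j$ because $p\ge3$. Thus elements of $G(N)$ do not involve $\theta_1$ or $\theta_2$. They do not involve any $\theta_\mu$ either: the first grading forces the coefficient of such a term to be divisible by the $y$-monomial corresponding to $\varphi_\mu$, which lies in $J$. Parity then excludes $\theta_0$.

Hence $G(N)=N_0^\tau$. This is a quotient ring of $S_0^\tau$, since $2$ is invertible. The observation gives a ring map $R'\to N_0^\tau$.

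**Step 3: a small quotient.** Put
$$Y=R[w_1,w_2]\big/\bigl(w_1^2,\ w_2^2,\ pw_1,\ pw_2,\ \pi^{e-1}(\pi-w_1-w_2)\bigr).$$
We have $S_0=O[f]\otimes_OV_1\otimes_OV_2$, where $V_j$ is spanned by the elements $u_j^dF(a_{1j},a_{2j},a_{3j})$ with $F$ homogeneous of degree $pd$. Define an $O$-algebra map $S_0\to Y$ by
$$f\mapsto\pi,\qquad u_jF\mapsto\lambda(F)w_j\quad(d=1),\qquad u_j^dF\mapsto0\quad(d\ge2).$$
It is multiplicative because $w_j^2=0$.

By (3.4), it sends $\rho$ to $w_1+w_2$ and kills the degree zero multiples of $q_j$ and $a_{ij}^p$. It kills the degree zero multiples of $f^ea_{ij}$ because $\pi^ew_j=0$. It also kills $t$, $f^n$ and $\pi^{e-1}(\pi-\rho)$. These elements generate $J\cap S_0$. We obtain a ring map $R'\to Y$ whose image is fixed by the exchange of $w_1$ and $w_2$.

**Step 4: the calculation in $Y$.** Before the last relation is imposed, the ring defining $Y$ is
$$R\oplus(R/p)w_1\oplus(R/p)w_2\oplus(R/p)w_1w_2.$$
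The ideal generated by that relation is the $k$-span of $\pi^{e-1}(\pi-w_1-w_2)$ and $\pi^{e-1}w_1w_2$. Let $\mathfrak n$ be the maximal ideal of $Y$. It follows that $\mathfrak n^{e+1}=0$, that $\pi,w_1,w_2$ form a basis of $\mathfrak n/\mathfrak n^2$, and that $\pi^e$ and $\pi^{e-2}w_1w_2$ are linearly independent in $\mathfrak n^e$.

The image $\zeta$ of $\pi'$ is symmetric, so
$$\zeta\equiv\alpha\pi+\beta(w_1+w_2)\pmod{\mathfrak n^2}$$
for some $\alpha,\beta\in k$. Therefore
$$\zeta^e=(\alpha^e+e\alpha^{e-1}\beta)\pi^e+e(e-1)\alpha^{e-2}\beta^2\pi^{e-2}w_1w_2.$$
On the other hand, $\zeta^e=\sigma(c')p=(\sigma(c')/c)\pi^e$, where $\sigma$ is the induced automorphism of $k$, and $c,c'$ are read modulo $p$.

Comparing the first coefficients gives $\alpha\ne0$. Comparing the second then gives $\beta=0$. Thus $\sigma(c')=\alpha^ec$, and $R'\cong R$. This proves Theorem B. ∎

## 6. A poset of dimension two

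**Lemma 5.** Let $p$ be odd, and let $I$ be a finite poset with no chain of four elements. Suppose that some $I$-diagram $V$ of finite-dimensional $\mathbb F_p$-vector spaces is not the reduction of a diagram of free $\mathbb Z/p^2$-modules. Then $p$ acts nontrivially in $\mathcal H_{\mathbb Z/p^2}(I)$ on some diagram of finite modules.

*Proof.* Let $\Gamma$ be the incidence algebra of $I$ over $\mathbb Z_p$. The normalized bar resolution of $V$ has length at most two and consists of finite sums of representables. Lift it to maps of finitely generated projective $\Gamma$-modules
$$F_2\xrightarrow{\partial}F_1\xrightarrow{\partial}F_0,\qquad\partial^2=pb.$$
We first note that
$$b\not\equiv\partial s+s'\partial\pmod p\quad\text{for all }s:F_2\to F_1,\ s':F_1\to F_0.\tag{6.1}$$
Otherwise, $\partial-ps$ and $\partial-ps'$ would define a complex over $\mathbb Z/p^2$ lifting the resolution. Objectwise, such a complex is the sum of a contractible complex and a free module in degree zero. Its $H_0$ would be a free lift of $V$.

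On $F=F_0\oplus F_1\oplus F_2$, let $\varepsilon$ act by $(-1)^i$ on $F_i$. Extend $\partial$ and $b$ by zero, and put
$$D=\partial+p\varepsilon-\tfrac12b.$$
We have $\partial\varepsilon=-\varepsilon\partial$, $b\varepsilon=\varepsilon b=b$ and $b\partial=\partial b=b^2=0$. Hence $D^2=p^2$.

Let $N=F/DF$, a diagram of finite $\mathbb Z/p^2$-modules. Suppose that $p\cdot\mathrm{id}_N=0$ in the homotopy category. Apply Lemma 1 to $\operatorname{Hom}_\Gamma(F,\Gamma)/p^2$, with the differential dual to $D$. It shows that $p$ times the projection $F\to N$ is a boundary in $\operatorname{Hom}_\Gamma(F,N)$. By projectivity,
$$p=DL+L'D$$
for some endomorphisms $L,L'$ of $F$. Multiplying on both sides by $D$ and cancelling $p^2$ gives $p=LD+DL'$. Thus $K=(L+L')/2$ satisfies $\{D,K\}=p$, where braces denote the anticommutator.

Let $K_j$ be the component of $K$ that raises degree by $j$. The degree $2$ component of $\{D,K\}=p$ gives $K_2=0$. The components of degrees $0$ and $-2$ then give
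$$\{\partial,K_1\}+2p\varepsilon K_0=p,\qquad\{b,K_0\}\equiv2\{\partial,K_{-1}\}\pmod p.\tag{6.2}$$

In particular, $K_1$ is a cycle modulo $p$. Since $\operatorname{Ext}^{-1}(V,V)=0$, it is a boundary. Write
$$K_1=\partial U-U\partial+pU',$$
with $U,U'$ of degrees $2,1$. Substituting into the first equation of (6.2) and cancelling $p$ gives
$$2\varepsilon K_0=1-(bU-Ub)-\{\partial,U'\}.$$
Take the anticommutator with $b$. Since $\{b,bU-Ub\}=0$, we get
$$2\{b,K_0\}=2b-bU'\partial-\partial U'b.$$
Together with the second equation of (6.2), this contradicts (6.1). ∎

*Proof of Theorem C.* For $p=2$, the ideal (3.1) has $m=n=2$. Lemma 2 gives the required diagram on $Q^2$. Since $Q^2$ is a retract of $P_2$, pulling back along the projection gives one on $P_2$.

For odd $p$, use Koblitz's algebra
$$V=\mathbb F_p[x_1,y_1,x_2,y_2,x_3,y_3]/(x_i^p,\ y_i^p,\ q).$$
In the grading of Section 3, its degree zero part is $\mathbb F_p[a_1,a_2,a_3]/(a_i^p,q)$. Thus $r\ne0$ in $V$, by (3.4).

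The nerve of $P_2$ has fundamental group $\mathbb Z^8$. Let six of its generators act on $V$ by $1+x_i$ and $1+y_i$, and let the other two act trivially. This defines a $P_2$-diagram.

Suppose that it has a free lift over $\mathbb Z/p^2$. The transition maps of the lift are invertible, so the lift is a representation of $\mathbb Z^8$. It is cyclic by Nakayama's lemma. It is therefore a commutative ring $\widetilde V$, flat over $\mathbb Z/p^2$, with $\widetilde V/p=V$.

In this ring, $x_i^p,y_i^p,q\in p\widetilde V$. Hence
$$pr=q^p-\sum_ix_i^py_i^p=0.$$
Flatness gives $r\in p\widetilde V$, contradicting $r\ne0$ in $V$. So the diagram does not lift, and Lemma 5 applies. ∎

**The error in [DS].** Proposition 5.3 of [DS], also stated as Proposition 1.3, asserts that $p$ kills $\mathcal H_{\mathbb Z/p^2}(I)$ for every direct category $I$. Its proof relies on Lemma 5.4 there. That lemma claims that, for an injection $A\to B$ and a surjection $F\to B$ with $F$ free, every lift of $p:B\to B$ defined on $A$ extends to $B$.

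For a counterexample, take $R=\mathbb Z/p^2$ and the evident surjection $F=R\oplus R\to B=R\oplus\mathbb F_p$. Let $A=\mathbb F_p$ map to $B$ by $1\mapsto(p,0)$ and to $F$ by $1\mapsto(0,p)$. Both composites in the lifting square are zero. Any lift $B\to F$ of multiplication by $p$ sends $(1,0)$ into $pF$, so it sends $(p,0)$ to zero. It cannot extend the given map on $A$.

Theorem 4.5 and Corollary 6.10 of [DS] do not depend on that lemma.
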